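\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newcommand{\reals}{{\mbox{\bf R}}}
\newcommand{\dist}{\mathop{\rm dist}}
\newcommand{\xs}{x^\star}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Superlinearly Convergent Type-I Anderson Acceleration for
Non-Smooth Fixed-Point Iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, O'Donoghue and Boyd proved that a safe-guarded type-I Anderson
acceleration converges for every non-expansive map on $\reals^n$ that has
a fixed point. They gave no rate. We construct a type-I method that
converges under the same hypothesis and reaches residual $\epsilon$ in
$O(1/\epsilon)$ evaluations, which is the optimal order. The method
converges R-superlinearly whenever the map is directionally
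differentiable and satisfies a local error bound at the limit. It uses
only values of the map, and requires no differentiability,
semismoothness, non-singularity or uniqueness of the solution. No
deterministic method can do without either of the two remaining
conditions. The main idea is to form each secant pair with an old point
whose residual is nearly parallel to the current one. The memory must grow
for our superlinear result, but it may grow arbitrarily slowly. A variant
terminates finitely on all piecewise affine non-expansive maps with a
fixed point.
\end{abstract}

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{fp}
\text{find $x\in\reals^n$ with $f(x)=x$,}
\end{equation}
where $f:\reals^n\to\reals^n$ is non-expansive in the Euclidean norm and
is known only through its values. The solution set $X$ is assumed to be
nonempty. We write $g(x)=x-f(x)$ for the residual and $d_0=\dist(x^0,X)$
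for the initial distance. Proximal gradient and operator splitting
methods are iterations of such maps. These maps usually contain a
projection or a proximal operator, so they can fail to be differentiable
at a solution, and their fixed points need not be isolated.

The main theorem of Zhang, O'Donoghue and Boyd \cite[Theorem 6]{ZOB} says
that a stabilized form of type-I Anderson acceleration (AA-I) converges
to a point of $X$ with no further assumption. It does not say that
anything is accelerated. The authors leave open both a convergence rate
and a proof of acceleration for the non-smooth maps in their experiments.

We obtain both for a new AA-I method, Algorithm \ref{alg}. Under the
hypothesis of \cite{ZOB} alone, the points $p^1,p^2,\dots$ at which it
evaluates $f$ converge to some $\xs\in X$. It finds a residual of norm at
most $\epsilon$ in $O(d_0/\epsilon)$ evaluations, with a constant
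independent of $n$ (Theorem \ref{global}). Our main result, Theorem
\ref{super}, is that
\[
\lim_{i\to\infty}\|p^i-\xs\|^{1/i}=0
\]
as soon as the following two conditions hold at the limit:
\begin{itemize}
\item[(A1)] $f$ has a one-sided derivative at $\xs$ in every direction.
\item[(A2)] For some $\kappa>0$, $\dist(x,X)\le\kappa\|g(x)\|$ for all
$x$ near $\xs$.
\end{itemize}
Condition (A2) is the usual assumption for \emph{linear} convergence of
the averaged iteration. Condition (A1) holds for every semialgebraic
non-expansive map. Both hold for the maps that arise in linear and convex
quadratic programming, however degenerate the problem. If either is
removed, no deterministic method is superlinear on the resulting class,
even for $n=1$ (Proposition \ref{lower}).

The method rests on the fact that $g$, although not close to a linear map
near $\xs$, is close to a positively homogeneous one. It is therefore
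nearly linear along each ray from $\xs$. Recent iterates need not lie on
the current ray, but the unit sphere is compact, so directions recur. We
search the memory for a point whose residual has the current direction.
The AA-I step formed with that point yields a hyperplane that nearly
contains $\xs$, and at most $n$ such hyperplanes lead to a much smaller
residual.

These are results about a new algorithm, and we prove no rate for the
algorithm of \cite{ZOB} itself. The superlinear rate is asymptotic,
requires a memory that tends to infinity, and deteriorates with $n$.

\paragraph{Related work.}
Anderson acceleration (AA) was introduced in \cite{And}, and its type-I
form in \cite{FS}. Globally convergent variants after \cite{ZOB} include
\cite{FZB,OTMD,BL}. The recent framework of Bian and Li \cite{BL} gives
vanishing residuals for non-expansive maps, and linear convergence for
contractions that are differentiable at the fixed point. Local linear
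rates for a class of non-smooth maps appear in \cite{BCK}. Without a
safe-guard, AA can diverge on smooth contractions \cite{QLD}. Jia, Shehu
and Yao \cite{JSY} study worst-case rates and the cost of safe-guarding
for AA of the proximal point method. They obtain finite termination for
affine operators (see also \cite{WN}) and a conditional statement for
piecewise affine ones.

The worst-case theory of (\ref{fp}) is well understood. Halpern's
iteration \cite{Hal} has residual at most $2d_0/i$ at its $i$th point
\cite{Lie}, and no deterministic method does better in high dimension
\cite{PR}. Restarts make it linearly convergent under growth conditions
\cite{Dia,PR,LY}. We use restarted Halpern iteration as our safe-guard,
and the $O(1/\epsilon)$ bound comes from there.

The superlinear results that we know for methods using only values of $f$
need more than (A1) and (A2). Those for AA-I and related quasi-Newton
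methods assume a smooth map with non-singular Jacobian \cite{GS,YLCZ,JM}.
Those for Broyden's method on non-smooth equations \cite{IK}, including
its use in SuperMann \cite{TP}, make assumptions that imply
differentiability at the solution. The secant methods of \cite{SH,PQS}
allow a kink at the solution, but need either $n=1$ or access to a
composite structure of the map. Semismooth Newton methods \cite{QS} use
generalized Jacobians.

The closest result is that of Charisopoulos and Davis \cite{CD}. Their
SuperPolyak method is superlinear, with a faster rate than ours, on sharp
semismooth problems whose solutions need not be isolated. When applied to
(\ref{fp}) it needs generalized gradients of $\|g\|$. Our sweep in
\S\ref{s-sweep} is modeled on their bundle step, and they too alternate
that step with a fallback method. What is new here is that the
hyperplanes come from values of $f$ alone, with (A1) in place of
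semismoothness. Hyperplanes normal to a residual are familiar from
\cite{SS}, and the compactness argument is akin to the one for nearest
neighbor rules \cite{CH}.

\paragraph{Outline.}
In \S\ref{s-aa} we show what one AA-I step reveals about the solution.
The algorithm is built in \S\ref{s-alg} and analyzed in \S\ref{s-conv}.
Examples follow in \S\ref{s-ex}. In \S\ref{s-ext} we treat finite
termination, other norms, and the sharpness of the results, and
\S\ref{s-end} concludes.

\subsection{Notation and definitions}
The Euclidean norm is $\|\cdot\|$, and logarithms are to base $2$.
Non-expansiveness of $f$ is equivalent to
\begin{equation}\label{coco}
(g(x)-g(x'))^T(x-x')\ge\tfrac12\|g(x)-g(x')\|^2
\quad\text{for all }x,x'.
\end{equation}
In particular, $g$ is monotone and $2$-Lipschitz. When (A1) holds at
$\xs\in X$, we set
\[
G(h)=\lim_{t\downarrow0}\frac{g(\xs+th)}{t},\qquad
\omega(t)=\sup_{0<\|h\|\le t}\frac{\|g(\xs+h)-G(h)\|}{\|h\|}.
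\]
The map $G$ is monotone, and $G(th)=tG(h)$ for $t\ge0$. The difference
quotients are $2$-Lipschitz in $h$, so they converge uniformly on the unit
sphere. Hence $\omega(t)\to0$ as $t\downarrow0$.

A sequence $e_i\ge0$ tends to zero \emph{R-superlinearly} if
$e_i^{1/i}\to0$, and \emph{Q-superlinearly} if $e_{i+1}/e_i\to0$. A map is
\emph{piecewise affine} if $\reals^n$ is a finite union of closed
polyhedra, each with nonempty interior, on each of which the map is
affine.

\section{Type-I Anderson acceleration}\label{s-aa}

Let $z$ be the current point and $w=g(z)$. Given a matrix $S$ of
differences of points, and the matrix $Y$ of the corresponding differences
of residuals, AA-I moves to $z-w-(S-Y)(S^TY)^{-1}S^Tw$ \cite{FS,ZOB}. We
need only one column. For a second point $a$ with $g(a)\ne w$, put
\begin{equation}\label{pair}
s=a-z,\qquad y=g(a)-w,\qquad
\gamma=\frac{s^Tw}{s^Ty},\qquad e=w-\gamma y.
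\end{equation}
The denominator is positive by (\ref{coco}). The mixed residual $e$
satisfies $s^Te=0$, and the AA-I step is
\begin{equation}\label{step}
\hat z=z-\gamma s-e=(1+\gamma)f(z)-\gamma f(a).
\end{equation}

If $g$ is positively homogeneous about $\xs$, and $a$ and $z$ lie on one
ray from $\xs$, then $e=0$ and $\hat z=\xs$. We cannot observe the rays,
only the size of $e$. Since $G$ need not be injective, a small $e$ does
not imply that $\hat z$ is close to $\xs$. It does imply that one
component of $\hat z-\xs$ is small.

\begin{proposition}\label{hyper}
Assume (A1) at $\xs\in X$. Let $z$ and $a$ be within distance $t$ of
$\xs$, suppose $0<\gamma\le1$ in (\ref{pair}), and put $h=z-\xs$. Then for
every $\tau\in(0,1]$,
\[
|w^T(\hat z-\xs)|\le\tau\|w\|\|h\|
+\frac{4\|e\|\|h\|+8\omega(t)(\|h\|+\gamma\|s\|)^2}{\tau}.
\]
\end{proposition}

\begin{proof}
Let $R=\|h\|+\gamma\|s\|$ and $\sigma=\pm\tau$, and put
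\[
d=(1+\gamma+\sigma)h-\gamma(h+s)=(1+\sigma)h-\gamma s .
\]
Then $\|d\|\le2R$. Since $G$ is monotone and positively homogeneous,
\[
\big((1+\gamma+\sigma)G(h)-\gamma G(h+s)\big)^Td\ge0 .
\]
Replacing $G(h)$ by $w$ and $G(h+s)$ by $g(a)$ turns the first factor into
$e+\sigma w$. It changes that factor by at most
$\omega(t)(3\|h\|+\gamma\|h+s\|)\le4\omega(t)R$ in norm. Therefore
$(e+\sigma w)^Td\ge-8\omega(t)R^2$.

From $s^Te=0$ we get $e^Td=(1+\sigma)e^Th\le2\|e\|\|h\|$. Hence
\[
-\sigma w^T(h-\gamma s)\le\tau^2\|w\|\|h\|+2\|e\|\|h\|+8\omega(t)R^2
\]
for both signs of $\sigma$. Divide by $\tau$. To finish, note that
$\hat z-\xs=h-\gamma s-e$ and $|w^Te|\le2\|e\|\|h\|/\tau$, because
$\|w\|\le2\|h\|$.
\end{proof}

\section{Type-I Anderson acceleration with recall}\label{s-alg}

The algorithm has three parts. A recall rule chooses the point $a$. A
sweep combines the hyperplanes $\{x\mid w^T(x-\hat z)=0\}$ found at
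several points $z$. A safe-guard decides which of the resulting points to
keep.

\subsection{Recalling a secant pair}\label{s-recall}

Let $M$ be a finite set of points at which $g$ is known, and let $L\ge1$.
Call $a\in M$ \emph{usable} for $z$ if $g(a)\neq w$ and $0<\gamma\le1$ in
(\ref{pair}). The \emph{recall rule} selects a usable point that minimizes
the score
\begin{equation}\label{score}
\gamma\|s\|+L\|e\|
\end{equation}
and returns the step (\ref{step}). If no point is usable, it returns
$\hat z=f(z)$. In both cases we call $\hat z$ the \emph{prediction} at
$z$. It costs $O(n|M|)$ operations and no evaluation of $f$.

The next lemma shows that the prediction is good whenever the memory holds
a suitable point, even if the rule selects a different one.

\begin{lemma}\label{recall}
Assume (A1) at $\xs\in X$. Let $z$ and all points of $M$ be within
distance $t$ of $\xs$, and let $1/L+\omega(t)\le\xi\le1$ and $\Gamma\ge1$.
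Suppose that $w=g(z)\ne0$ and $\|z-\xs\|\le\Gamma\|w\|$. Suppose also that
some $a\in M$, with $v=g(a)$, satisfies
\[
\|a-\xs\|\le\Gamma\|v\|,\qquad \|v\|\ge3\|w\|,\qquad
\Big\|\frac{v}{\|v\|}-\frac{w}{\|w\|}\Big\|\le\frac1{8\Gamma L}.
\]
Then the prediction at $z$ satisfies
$|w^T(\hat z-\xs)|\le300\,\Gamma^2\sqrt\xi\,\|w\|^2$.
\end{lemma}

\begin{proof}
We first bound the score of $a$. Put $\mu=\|w\|/\|v\|\le1/3$ and
$\gamma_0=\mu/(1-\mu)$. Then
\[
\zeta=w-\gamma_0y=\frac{w-\mu v}{1-\mu}
\qquad\text{satisfies}\qquad
\|\zeta\|\le\frac{3\|w\|}{16\Gamma L}.
\]
We have $\|y\|\ge\|v\|-\|w\|\ge(\|v\|+\|w\|)/2\ge2\|w\|$, and so
$\|s\|\le\Gamma(\|v\|+\|w\|)\le2\Gamma\|y\|$. Since
$\gamma-\gamma_0=s^T\zeta/s^Ty$, inequality (\ref{coco}) gives
$|\gamma-\gamma_0|\|y\|\le4\Gamma\|\zeta\|$. Consequently
\[
\|e\|\le5\Gamma\|\zeta\|<\|w\|/L,\qquad
\gamma\|y\|\ge\|w\|-5\Gamma\|\zeta\|>0 .
\]
Also $\gamma\|y\|\le\|w\|+\|e\|\le2\|w\|\le\|y\|$. Thus $a$ is usable, and
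its score is at most $4\Gamma\|w\|+\|w\|\le5\Gamma\|w\|$.

The point actually selected therefore has $\gamma\|s\|\le5\Gamma\|w\|$ and
$\|e\|\le5\Gamma\|w\|/L$. Proposition \ref{hyper} with $\tau=\sqrt\xi$
gives
\[
\frac{|w^T(\hat z-\xs)|}{\|w\|^2}
\le\Gamma\sqrt\xi+\frac{20\Gamma^2/L+288\Gamma^2\omega(t)}{\sqrt\xi}
\le300\,\Gamma^2\sqrt\xi.\qedhere
\]
\end{proof}

\subsection{Projection sweeps}\label{s-sweep}

A \emph{sweep} of length $m$ and radius $\rho$ starts at a point $z_0$ and
proceeds as follows, for $j=0,\dots,m-1$. Let $w_j=g(z_j)$, and let
$\hat z_j$ be the prediction at $z_j$. Let $P_j$ be the orthogonal
projector onto the span of $w_0,\dots,w_{j-1}$, with $P_0=0$, and put
$q_j=w_j-P_jw_j$. If $q_j=0$, stop. Otherwise set
\begin{equation}\label{sweep}
z_{j+1}=z_j-\frac{w_j^T(z_j-\hat z_j)}{\|q_j\|^2}\,q_j .
\end{equation}
If $\|z_{j+1}-z_0\|>\rho$, discard this point and stop. Otherwise evaluate
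$g(z_{j+1})$. We say that the sweep \emph{visits} $z_0$ and the points
that it evaluates.

The point $z_{j+1}$ is the projection of $z_0$ onto the intersection of
the hyperplanes found so far. A full sweep either reaches a small residual
or meets an inaccurate prediction. This holds however the predictions are
made.

\begin{lemma}\label{dich}
Let $\xs\in X$, $R\ge\|z_0-\xs\|$ and $\sigma>0$, and put
$\beta=1+4R/\sigma$ and $\eta=\sigma\beta^{-n}/4$. A sweep of length $n$
and radius at least $R+\sigma/4$ visits a point $z_j$ with
\begin{equation}\label{near}
\max\{\|z_j-z_0\|,\|z_j-\xs\|\}\le R+\sigma/4
\end{equation}
such that one of the following holds:
\begin{itemize}
\item[(i)] $\|w_j\|<\sigma$;
\item[(ii)] $\|w_j\|\ge\sigma$, $j<n$, and
$|w_j^T(\hat z_j-\xs)|>\eta\|w_j\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $h_j=z_j-\xs$ and $b_j=\|P_jh_j\|$. The vector $h_j-h_0$ lies in the
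range of $P_j$, so both $\|z_j-z_0\|$ and $\|h_j\|$ are at most $R+b_j$.
Consider the statement that $z_j$ is visited, $q_0,\dots,q_{j-1}$ are
nonzero, and
\begin{equation}\label{ind}
b_j\le\eta(\beta^j-1).
\end{equation}
It is true for $j=0$. For $j\le n$ it implies $b_j\le\sigma/4$, and hence
(\ref{near}). Suppose that it is true for some $j\le n$, and that neither
(i) nor (ii) holds. We show that $j<n$ and that it is true for $j+1$. As
this cannot continue indefinitely, the lemma follows.

By (\ref{coco}), and since $q_j^Th_j=q_j^Th_0$ and
$b_j\le\sigma/4\le\|w_j\|/4$,
\[
\tfrac12\|w_j\|^2\le w_j^Th_j=q_j^Th_0+w_j^TP_jh_j
\le R\|q_j\|+\tfrac14\|w_j\|^2 .
\]
Thus $q_j\ne0$ and $\|w_j\|/\|q_j\|\le4R/\sigma$. In particular
$P_j\neq I$, so $j<n$.

By (\ref{sweep}), $P_jh_{j+1}=P_jh_j$ and
$w_j^Th_{j+1}=w_j^T(\hat z_j-\xs)$. Since (ii) fails,
\[
|q_j^Th_{j+1}|=|w_j^Th_{j+1}-w_j^TP_jh_j|\le(\eta+b_j)\|w_j\| .
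\]
It follows that
$b_{j+1}\le b_j+|q_j^Th_{j+1}|/\|q_j\|\le b_j+(\beta-1)(\eta+b_j)$, which
gives (\ref{ind}) for $j+1$. Hence $\|z_{j+1}-z_0\|\le R+\sigma/4$, and
$z_{j+1}$ is visited.
\end{proof}

\subsection{Safe-guarding steps}

The Halpern iteration anchored at $u_0$ is
\begin{equation}\label{halpern}
u_{i+1}=\frac1{i+2}\,u_0+\frac{i+1}{i+2}\,f(u_i),\qquad i\ge0 .
\end{equation}
By induction, $\|u_i-x\|\le\|u_0-x\|$ for all $x\in X$. Lieder \cite{Lie}
proved that $\|g(u_i)\|\le2\dist(u_0,X)/(i+1)$ for all $i\ge0$. So for any
$\epsilon>0$, the first index $i$ with $\|g(u_i)\|\le\epsilon$ satisfies
\begin{equation}\label{hcount}
i\le2\dist(u_0,X)/\epsilon .
\end{equation}

Algorithm \ref{alg} works in cycles. Cycle $k$ runs a sweep that remembers
the last $W_k$ cycles, and keeps the best point that passes a test. It
then takes Halpern steps until the residual has been halved. We require
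$W_1,W_2,\dots$ to be nondecreasing positive integers with
\begin{equation}\label{mem}
W_{2k}\le2W_k\ \text{ for all $k\geq1$},\qquad
W_k\le\lceil k/2\rceil\ \text{ for all large $k$}.
\end{equation}
Constants are allowed, as are $\lceil\log(k+1)\rceil$, $\lceil k/2\rceil$,
and sequences that tend to infinity as slowly as we like.

\begin{algorithm}[h]
\caption{\textbf{Type-I Anderson Acceleration with Recall}}
\label{alg}
\begin{algorithmic}[1]
\STATE {\bfseries Input:} $x^0$, the map $f$, a constant $D>0$, and memory
lengths $W_k$ as in (\ref{mem}). Stop whenever an evaluation gives $g=0$.
\FOR{$k=0,1,\dots$}
\STATE Set $r_k=\|g(x^k)\|$.
\STATE If $k\ge1$, run a sweep from $x^k$ of length $\min\{k,n\}$ and
radius $Dk^2r_k$, using the recall rule with
$M_k=\bigcup_{\max\{0,k-W_k\}\le j<k}Z_j$ and $L_k=W_k^{1/(n+2)}$.
\STATE Optionally, evaluate $g$ at up to $\min\{k,n\}$ further points
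within $Dk^2r_k$ of $x^k$.
\STATE Let $Z_k$ consist of $x^k$ and the points evaluated in lines 4
and 5.
\STATE Let $u^k$ have the smallest residual norm among the $z\in Z_k$ with
\begin{equation}\label{test}
\|z-x^k\|\le Dr_k\min\{k,\ \log(r_k/\|g(z)\|)\}.
\end{equation}
\STATE Run (\ref{halpern}) from $u_0=u^k$, and let $x^{k+1}$ be the first
$u_i$, $i\ge0$, with $\|g(u_i)\|\le r_k/2$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The point $x^k$ passes (\ref{test}), so $u^k$ exists. The term $k$ in
(\ref{test}) makes the accepted steps summable, as in the safe-guard of
\cite{ZOB}. The logarithm allows a long step only in return for a large
gain. We need this because the limit depends on the run when $X$ is not a
single point, and long steps could carry it far from the current iterate.

The points in line 5 are arbitrary. They may, for example, be the
limited-memory AA-I steps of \cite{ZOB}.

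\section{Analysis of convergence}\label{s-conv}

Let $p^1=x^0,p^2,\dots$ be all the points at which $f$ is evaluated, in
order. Lines 7 and 8 give
\begin{equation}\label{basic}
\|g(u^k)\|\le r_k,\qquad r_{k+1}\le\min\{r_k/2,\ \|g(u^k)\|\}.
\end{equation}
Each cycle is finite by (\ref{hcount}). In statements about limits we
assume that the algorithm does not stop.

\subsection{Global convergence}

\paragraph{Step 1: Convergence of the points.}
By (\ref{test}) and (\ref{basic}), we have $\|u^k-x^k\|\le\epsilon_k$ with
$\epsilon_k=Dk2^{-k}r_0$. Here $\sum_k\epsilon_k=2Dr_0\le4Dd_0$. For
$x\in X$,
\begin{equation}\label{fejer}
\|x^{k+1}-x\|\le\|u^k-x\|\le\|x^k-x\|+\epsilon_k .
\end{equation}
We now use the standard quasi-Fej\'er argument \cite{Com}. The sequence
$x^k$ is bounded, and any cluster point $\xs$ lies in $X$ because
$r_k\to0$. For $k\ge j$ we have
$\|x^k-\xs\|\le\|x^j-\xs\|+\sum_{i\ge j}\epsilon_i$, so $x^k\to\xs$.

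The Halpern points of cycle $k$ are no farther from $\xs$ than $u^k$ is.
Hence every point $p$ of $Z_k$, and every Halpern point $p$ of cycle $k$,
satisfies
\begin{equation}\label{allpts}
\|p-\xs\|\le\|x^k-\xs\|+Dk^2r_k .
\end{equation}
This shows that $p^i\to\xs$.

\paragraph{Step 2: Counting evaluations.}
By (\ref{fejer}), $\dist(u^j,X)\le\bar d=(1+4D)d_0$ for all $j$. Let
$0<\epsilon<r_0$, and let $k$ be the last cycle with $r_k>\epsilon$. For
$j<k$ we have $r_j>2^{k-j}\epsilon$. By (\ref{hcount}), the Halpern steps
of these cycles cost at most $\sum_{j<k}4\bar d/r_j\le4\bar d/\epsilon$
evaluations. Those of cycle $k$ reach residual $\epsilon$ within
$2\bar d/\epsilon$ more.

The initial point and lines 4 and 5 account for at most
$1+\sum_{j\le k}2j\le(k+1)^2$ evaluations. Finally,
$\epsilon<2^{-k}r_0\le2^{1-k}d_0$ gives $k+1<\log(4d_0/\epsilon)$. We have
proved the following.

\begin{theorem}\label{global}
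Let $f$ be non-expansive with $X\ne\emptyset$. Then Algorithm \ref{alg}
either stops at a point of $X$, or its evaluation points converge to some
$\xs\in X$. For $0<\epsilon<r_0$, it finds a point with residual norm at
most $\epsilon$ within
\[
6(1+4D)\,d_0/\epsilon+\log^2(4d_0/\epsilon)
\]
evaluations of $f$.
\end{theorem}

The proof does not use the way the sweep chooses its points. The theorem
therefore remains true with shorter sweeps and a fixed number of stored
vectors.

\subsection{Superlinear convergence}

Assume now that (A1) and (A2) hold at the limit $\xs$. Define
\[
\ell_k=\log(r_k/r_{k+1})\ge1,\qquad K_k=\|x^k-\xs\|/r_k .
\]
We show that a cycle in which both numbers are moderate must meet a new
residual direction. Such cycles are therefore rare. Since $K_k$ is
controlled on average by $\ell_k$, the average of $\ell_k$ must be large.

\paragraph{Step 1: Distance to the limit.}
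For large $j$, (A2) and (\ref{basic}) give $\dist(u^j,X)\le\kappa r_j$. By
(\ref{hcount}), cycle $j$ then uses at most $2n+4\kappa$ evaluations.
Moreover, $\|x^{j+1}-u^j\|\le2\dist(u^j,X)\le2\kappa r_j$. From
(\ref{test}) and (\ref{basic}) we also have
$\|u^j-x^j\|\le Dr_j\min\{j,\ell_j\}$. Summing over $j\ge k$ and using
$r_j\le2^{k-j}r_k$, we get for large $k$
\begin{equation}\label{Kk}
K_k\le4\kappa+D\sum_{j\ge k}2^{k-j}\min\{j,\ell_j\}\le4\kappa+2D(k+1).
\end{equation}
Let $t_N$ be the supremum of $\|p-\xs\|$ over $p\in Z_j$ and
$j\ge\lfloor N/2\rfloor$. By (\ref{allpts}) and (\ref{Kk}),
$t_N=O(N^22^{-N/2})$.

We study the cycles $N\le k<2N$, where $N\geq n$ is large enough for
(\ref{mem}) and (\ref{Kk}) to apply. By (\ref{mem}), the sets $M_k$ and
$Z_k$ lie within $t_N$ of $\xs$, and $L_N\le L_k\le2L_N$. Put
\begin{equation}\label{delta}
\xi_N=\frac1{L_N}+\omega(t_N),\qquad
\delta=\delta_N=\xi_N^{1/(4n+14)},\qquad
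\lambda=\log\frac1\delta,\qquad
\nu=\Big\lceil\log\frac3{\delta^2}\Big\rceil .
\end{equation}
There is a $\delta_0>0$, depending only on $\kappa$ and $D$, such that
$\delta\le\delta_0$ implies
\begin{equation}\label{small}
\delta\le\frac1{1200},\qquad
\delta\le2D\lambda\le\frac1\delta-1,\qquad
\nu\le\frac1\delta,\qquad
\frac{8\kappa}D+12\le\frac\lambda{12}.
\end{equation}
We assume $\delta\le\delta_0$ through Step 4. Note that
$\delta^{-(4n+14)}=1/\xi_N\le L_N\le N$. In particular $\lambda\le N$ and
$L_N\ge4$.

\paragraph{Step 2: Every slow cycle contains an inaccurate prediction.}
Call a cycle $k\in[N,2N)$ \emph{slow} if $\ell_k\le\lambda$ and
$K_k\le D\lambda/2$. For a slow cycle, apply Lemma \ref{dich} to the sweep
in line 4, with $R=D\lambda r_k/2$ and $\sigma=\delta r_k$. This is
allowed because $R+\sigma/4\le D\lambda r_k\le Dk^2r_k$. We obtain a point
$z\in Z_k$ within $D\lambda r_k$ of both $x^k$ and $\xs$. Let $w=g(z)$.

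Suppose that $\|w\|<\delta r_k$. Then $\log(r_k/\|w\|)>\lambda$, and
$k\ge\lambda$, so $z$ passes the test (\ref{test}). By (\ref{basic}),
$r_{k+1}\le\|w\|<\delta r_k$, which contradicts $\ell_k\le\lambda$. Hence
alternative (ii) of the lemma holds.

By (\ref{small}), $\beta=1+2D\lambda/\delta\le\delta^{-2}$, and so
$\eta\ge\delta^{2n+1}r_k/4$. Also
$\|z-\xs\|\le D\lambda r_k\le r_k/(2\delta)$ and $\|w\|\le2\|z-\xs\|$.
Therefore
\begin{equation}\label{wit}
\delta r_k\le\|w\|\le\frac{r_k}{\delta},\qquad
\|z-\xs\|\le\frac{\|w\|}{\delta^2},\qquad
|w^T(\hat z-\xs)|>\frac{\delta^{2n+2}}4\|w\|^2 .
\end{equation}
We fix one such point for each slow cycle, and call it the \emph{witness}
of that cycle.

\paragraph{Step 3: Slow cycles are rare.}
Let $k'<k$ be slow cycles with $\nu\le k-k'\le W_N$. Let $a$ and $z$ be
their respective witnesses, with $v=g(a)$ and $w=g(z)$. Then $a\in M_k$,
and (\ref{wit}) gives
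\[
\|v\|\ge\delta r_{k'}\ge\delta2^{\nu}r_k\ge3r_k/\delta\ge3\|w\| .
\]
We claim that
\begin{equation}\label{sep}
\Big\|\frac v{\|v\|}-\frac w{\|w\|}\Big\|>\theta=\frac{\delta^2}{16L_N}.
\end{equation}
If not, Lemma \ref{recall} applies with $\Gamma=\delta^{-2}$, $L=L_k$,
$t=t_N$ and $\xi=\xi_N$. It gives
\[
|w^T(\hat z-\xs)|\le300\,\delta^{-4}\delta^{2n+7}\|w\|^2
\le\tfrac14\delta^{2n+2}\|w\|^2,
\]
contrary to (\ref{wit}).

By comparing volumes, a set of unit vectors whose mutual distances exceed
$\theta$ has at most $(1+2/\theta)^n\le(L_N/\delta^3)^n$ elements. Take a
block of at most $W_N$ consecutive cycles in $[N,2N)$, and split it into
residue classes modulo $\nu$. Within each class, (\ref{sep}) holds for any
two slow cycles. The number of slow cycles in the block is thus at most
\[
\nu(L_N/\delta^3)^n\le\delta^{-3n-1}L_N^n\le L_N^{n+1}=W_N/L_N .
\]
At most $2N/W_N$ blocks cover $[N,2N)$. So the number of slow cycles in
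this range is at most $2N/L_N\le N/2$.

\paragraph{Step 4: The total gain.}
A cycle that is not slow has $\ell_k+2K_k/D>\lambda$. Put
$\Lambda=\sum_{k=N}^{2N-1}\ell_k=\log(r_N/r_{2N})$. By Step 3,
\[
\Lambda+\frac2D\sum_{k=N}^{2N-1}K_k\ge\frac{\lambda N}2 .
\]
Now sum the first inequality of (\ref{Kk}) over $N\le k<2N$. Bound
$\min\{j,\ell_j\}$ by $\ell_j$ for $j<2N$, and by $j$ otherwise. This
gives
\[
\sum_{k=N}^{2N-1}K_k\le4\kappa N+2D\Lambda+D\sum_{j\ge2N}2^{2N-j}j
\le4\kappa N+2D\Lambda+6DN .
\]
Hence $5\Lambda\ge N(\lambda/2-8\kappa/D-12)\ge5\lambda N/12$, by
(\ref{small}). In other words, for all large $N$ with
$\delta_N\le\delta_0$,
\begin{equation}\label{rate}
r_{2N}\le\delta_N^{N/12}\,r_N .
\end{equation}

\paragraph{Step 5: Rates.}
We use $r_k\le r_{2\lfloor k/2\rfloor}$ and
$24(n+2)(4n+14)\le1296n^2$.

If $W_k\to\infty$, then $\delta_N\to0$, and (\ref{rate}) gives
$r_k^{1/k}\to0$. Let $p^i$ be evaluated in cycle $k$. Then $i=O(k)$ by
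Step 1, and $\|p^i-\xs\|=O(k^2r_k)$ by (\ref{allpts}) and (\ref{Kk}).
Therefore $\|p^i-\xs\|^{1/i}\to0$.

If $W_k=\lceil k/2\rceil$ and $\omega(t)=O(t^\alpha)$ for some $\alpha>0$,
then $\omega(t_N)$ is exponentially small and $\xi_N=O(N^{-1/(n+2)})$. So
(\ref{rate}) gives $\log(1/r_k)\ge(1-o(1))\,k\log k/(1296n^2)$.

If $W_k=W$ is constant, then $\delta_N\to W^{-1/((n+2)(4n+14))}$. This
limit is below $\delta_0$ for large $W$, and (\ref{rate}) applies again.
Together these three cases give our main result.

\begin{theorem}\label{super}
Let $f$ be non-expansive with $X\neq\emptyset$. Suppose that Algorithm
\ref{alg} does not stop, and that (A1) and (A2) hold at its limit $\xs$.
Then all but finitely many cycles use at most $2n+4\kappa$ evaluations,
and the following hold.
\begin{itemize}
\item[(a)] If $W_k\to\infty$, then $\|p^i-\xs\|$ and $\|g(p^i)\|$ tend to
zero R-superlinearly in the number $i$ of evaluations.
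\item[(b)] If $W_k=\lceil k/2\rceil$ and $\omega(t)=O(t^\alpha)$ for some
$\alpha>0$, then $r_k\le k^{-k/(1300n^2)}$ for all large $k$.
\item[(c)] If $W_k=W$ is constant and exceeds a threshold depending only
on $n$, $\kappa$ and $D$, then
$\limsup_kr_k^{1/k}\le W^{-1/(1300n^2)}$.
\end{itemize}
\end{theorem}

The algorithm does not need to know $\kappa$, $\omega$, or whether (A1)
and (A2) hold.

\section{Problems and algorithms}\label{s-ex}

We go through the maps tested in \cite{ZOB}. In each case we assume that a
fixed point exists and that the step size makes $f$ non-expansive.

\paragraph{Polyhedral problems.}
A piecewise affine map satisfies (A1) at every point, with $\omega(t)=0$
for small $t$. By Robinson's theorem \cite{Rob}, a set-valued map whose
graph is a finite union of polyhedra is locally upper Lipschitz. Applied
to $g^{-1}$ at $0$, this gives (A2). Theorem \ref{super} therefore applies
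to
\begin{itemize}
\item projected gradient descent for non-negative least squares and matrix
games;
\item ISTA for the lasso and the elastic net;
\item alternating projections between polyhedra;
\item Douglas--Rachford splitting for linear and convex quadratic
programs.
\end{itemize}
Neither strict complementarity nor uniqueness is needed.

\paragraph{Conic problems and facility location.}
Projections onto second-order and semidefinite cones are semialgebraic,
and so is the proximal operator of the Euclidean norm. A semialgebraic
Lipschitz map satisfies (A1) everywhere \cite{BDL}. Its modulus $\omega$
is semialgebraic and tends to zero, so $\omega(t)=O(t^\alpha)$ for some
$\alpha>0$. For the corresponding splitting methods, (A2) is thus the only
assumption. It is not automatic; see \cite{DLY} for sufficient conditions
in conic programming.

\paragraph{Smooth and contractive problems.}
Gradient descent for regularized logistic regression satisfies (A1) by
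smoothness and (A2) by strong convexity. Value iteration and the heavy
ball method on a quadratic are contractive in other norms, and are covered
by Proposition \ref{contr} below.

\section{Extensions and limits}\label{s-ext}

The proofs of the three numbered results in this section are in the
appendix.

\paragraph{Finite termination.}
For piecewise affine maps, line 5 can be used to find an exact solution.
For a finite index set $I$, let $V_I\subseteq\reals^{2n}$ be the affine
hull of the pairs $(p^i,g(p^i))$, $i\in I$. Call $I$ a \emph{model} if
$|I|\le n+1$, the set $V_I$ is a monotone relation, and $V_I$ contains a
point of the form $(\bar x_I,0)$. Fix one such point for each model. It is
an Anderson step whose mixed residual is zero.

Order the models by $\sum_{i\in I}2^i$. Among the models formed from the
points evaluated so far, take the first $I$ with $(z,g(z))\in V_I$, and
let the \emph{multi-secant prediction} at $z$ be $\bar x_I$. If there is
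no such model, let it be $f(z)$. Taking the first consistent hypothesis is
Gold's identification by enumeration \cite{Gold}.

\begin{theorem}\label{finite}
Let line 5 of Algorithm \ref{alg} be a second sweep from $x^k$, with the
same length and radius, that uses multi-secant predictions. If $f$ is
non-expansive and piecewise affine and $X\ne\emptyset$, then the algorithm
stops at a point of $X$ after finitely many evaluations.
\end{theorem}

Theorems \ref{global} and \ref{super} still apply to this variant, since
they allow any choice in line 5. However, it stores all points, and its
search over models can take time exponential in $n$.

\paragraph{Contractive maps in other norms.}
Let $f$ be $c$-contractive in an arbitrary norm $|\cdot|$, with
$c\in(0,1)$, as in \cite[Theorem 7]{ZOB}. Here $G$ is injective, and no
sweep is needed. Write $g_k=g(x^k)$ and $v_k=g_k/|g_k|$. Among the indices
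$i<k$ with $|g_i|\ge2|g_k|$, choose one that minimizes
$|v_i-v_k|+1/(i+1)$, and put
\[
\mu=|g_k|/|g_i|,\qquad z^k=(x^k-\mu x^i)/(1-\mu).
\]
Set $x^{k+1}=z^k$ if such an index exists and $|g(z^k)|\le c|g_k|$.
Otherwise set $x^{k+1}=f(x^k)$. Stop if $g_{k+1}=0$.

\begin{proposition}\label{contr}
This iteration satisfies $|g_{k+1}|\le c|g_k|$ for all $k$. If it does not
stop and (A1) holds at the fixed point $\xs$, then $x^k\to\xs$
Q-superlinearly, and all but finitely many iterations use one evaluation
of $f$.
\end{proposition}

In particular this applies to the Bellman operator of any finite
discounted Markov decision process, with or without a unique optimal
policy.

\paragraph{The worst-case constant.}
Theorem \ref{global} has the optimal order but not the optimal constant.
The gap can be made arbitrarily small by sharing evaluations. Fix an
integer $T\ge2$. Give every $T$th evaluation to Algorithm \ref{alg}, and
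the others to a single run of (\ref{halpern}) from $x^0$. By Lieder's
bound, the smallest residual norm seen in $i$ evaluations is at most
$\frac T{T-1}\cdot\frac{2d_0}i$. This is within a factor $T/(T-1)$ of the
lower bound of \cite{PR}. Under the hypotheses of Theorem \ref{super}(a),
the same quantity still tends to zero R-superlinearly.

\paragraph{Both assumptions are needed.}
Neither (A1) nor (A2) alone permits superlinear convergence.

\begin{proposition}\label{lower}
Take any deterministic method that chooses points
$p^1,p^2,\ldots\in\reals$ using the values of $f$ at its earlier points.
There are non-expansive maps $f:\reals\to\reals$, each with a unique fixed
point, of the following two kinds.
\begin{itemize}
\item[(a)] $f$ is a contraction, so (A2) holds, and $|g(p^i)|\ge8^{-i}$
for all $i$.
\item[(b)] $f$ is differentiable at its fixed point, so (A1) holds, and
$|g(p^i)|\ge64^{-i}$ for all $i$.
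\end{itemize}
\end{proposition}

\section{Conclusions}\label{s-end}

A type-I Anderson method can keep the global convergence of \cite{ZOB},
attain the optimal worst-case order, and converge superlinearly at
non-smooth, non-isolated solutions. For the last property, directional
differentiability and an error bound suffice, and neither can be dropped.

Several questions remain. Our proof covers the unit sphere by small balls,
so the estimate (\ref{rate}) takes effect only for a memory that is at
least exponential in the dimension. We have run no numerical experiments,
and we make no claim of a practical speed-up on large problems. We do not
know whether a bounded memory can give superlinear convergence under (A1)
and (A2), or whether Q-superlinear convergence is possible in that
generality. It would also be useful to have a version of Theorem
\ref{finite} with polynomial work per step.

\appendix
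\section*{Appendices}

\begin{proof}[\bf Proof of Theorem \ref{finite}]
Suppose that the algorithm never stops. By Theorem \ref{global},
$(p^i,g(p^i))\to(\xs,0)$ for some $\xs\in X$.

Let $Q$ be one of the polyhedra on which $g$ is affine, and suppose that
$p^i\in Q$ for infinitely many $i$. The affine map that agrees with $g$ on
$Q$ is monotone on an open set, and hence on $\reals^n$. Its graph
contains the affine hull of all the pairs $(p^i,g(p^i))$ with $p^i\in Q$.
This hull is therefore monotone and has dimension at most $n$. It equals
$V_{I_Q}$ for some $I_Q$ with $|I_Q|\le n+1$. Being closed, it contains
$(\xs,0)$, so $I_Q$ is a model.

For large $i$, the pair $(p^i,g(p^i))$ lies in one of the finitely many
sets $V_{I_Q}$, and all the $I_Q$ are available. The rule then selects a
model that comes no later than the last $I_Q$. There are finitely many
such models. Any of them with $(\xs,0)\notin V_I$ is selected only
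finitely often, because $V_I$ is closed.

So in all late cycles, every prediction $\hat z$ of the second sweep comes
from a monotone affine set that contains $(z,w)$, $(\hat z,0)$ and
$(\xs,0)$. This set also contains $(\xs+t(\hat z-\xs),0)$ for all real
$t$. Monotonicity gives $w^T(z-\xs)\ge t\,w^T(\hat z-\xs)$ for all $t$,
and hence
\begin{equation}\label{exact}
w^T(\hat z-\xs)=0 .
\end{equation}

Condition (A2) holds by \S\ref{s-ex}, so (\ref{Kk}) holds as well. For
large $k\ge n$, the radius $Dk^2r_k$ thus exceeds $2R$, where
$R=\|x^k-\xs\|$. Choose $\sigma\in(0,R]$ smaller than the residual norm at
every point visited by the second sweep of cycle $k$. Apply Lemma
\ref{dich} to this sweep. Alternative (i) fails by the choice of $\sigma$,
and (ii) fails by (\ref{exact}). This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{contr}]
The first claim follows from the acceptance test and
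$|g(f(x))|\le c|g(x)|$. Suppose that the iteration does not stop and that
(A1) holds. Then $g_k\to0$, and each fixed index $i$ is eligible for all
large $k$.

The minimum of $|v_i-v_k|+1/(i+1)$ over eligible $i$ tends to zero.
Otherwise it would stay above some $\epsilon>0$ along a subsequence on
which $v_k$ converges. Fixing a late index $i$ of that subsequence, and
letting $k$ tend to infinity along it, gives a contradiction. So the
chosen index $i=i(k)$ satisfies $i\to\infty$ and $|v_i-v_k|\to0$.

Put $h_k=x^k-\xs$. Contractivity gives $|g(x)-g(x')|\ge(1-c)|x-x'|$, and
$G$ inherits this inequality. In particular, both $|h_k|$ and $\mu|h_i|$
are at most $|g_k|/(1-c)$. Since $\omega(t)\to0$ and all norms on
$\reals^n$ are equivalent,
\[
(1-c)|h_k-\mu h_i|\le|G(h_k)-\mu G(h_i)|
\le|g_k|\,|v_k-v_i|+o(|g_k|)=o(|g_k|).
\]
Now $z^k-\xs=(h_k-\mu h_i)/(1-\mu)$ with $\mu\le1/2$, and
$|g(x)|\le2|x-\xs|$ for all $x$. Hence $|z^k-\xs|=o(|h_k|)$ and
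$|g(z^k)|=o(|g_k|)$. So $z^k$ is accepted for all large $k$, and both
remaining claims follow.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{lower}]
Let $\alpha=1$ for (a) and $\alpha=2$ for (b), and put $\rho_i=8^{-i}$. We
build $g$ while the method runs, together with nested intervals
$J_i=[c_i-\rho_i,c_i+\rho_i]$. Start with $c_0=0$ and $g(x)=x$ for
$|x|\ge1$.

When the method chooses $p^i$, set $c_i=c_{i-1}+\rho_{i-1}/4$ if
$p^i\le c_{i-1}$, and $c_i=c_{i-1}-\rho_{i-1}/4$ otherwise. Then
$p^i\notin J_i$. Set $g(c_i\pm\rho_i)=\pm\rho_i^\alpha$, and interpolate
linearly on the two components of $J_{i-1}\setminus J_i$. This determines
$g(p^i)$, and hence $p^{i+1}$. Finally set $g(\xs)=0$ at the common point
$\xs$ of the intervals.

The function $g$ is continuous and strictly increasing, so
$|g(p^i)|\ge\rho_i^\alpha$. The two components of $J_{i-1}\setminus J_i$
have lengths $9\rho_{i-1}/8$ and $5\rho_{i-1}/8$, and $g$ rises by
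$(1-8^{-\alpha})\rho_{i-1}^\alpha$ on each. For $\alpha=1$, the slopes of
$g$ are $1$, $7/9$ and $7/5$, so $f(x)=x-g(x)$ is $2/5$-contractive. For
$\alpha=2$, all slopes lie in $(0,2)$, so $f$ is non-expansive. In this
case the slopes on $J_i$ are at most $8\rho_i/5$, so $g'(\xs)=0$.
\end{proof}

\end{document}
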